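# Quantum criticality of the one-dimensional attractive SU(N) Fermi gas, uniformly in N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from the thermodynamic Bethe ansatz (TBA) equations an equation of state for the attractive $SU(N)$ Fermi gas, with an error bound that is uniform in $N$. In it, each kind of bound cluster has the thermodynamics of a quantum Toda chain, and different kinds are coupled as hard rods. At fixed $N$ and strong coupling it reduces to the known polylogarithm formulas. For large clusters it remains accurate far beyond them: at $T\sim Nc^2$ its two versions have relative errors $O(N^{-2})$ and $O(N^{-4})$, up to logarithms. The $z=2$ scaling form of the symmetric gas already fails at $T\sim Nc^2/\ln^2N$. We determine the scaling functions that replace it up to $T\ll N^2c^2/\ln N$, the last of which is a Gamma function. Phase boundaries with a background and multicritical points are included.

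## I. Introduction

A quantum phase transition takes place at zero temperature, but it is observed through the scaling laws it imposes at finite temperature [1, 2]. In one dimension the typical transition is the filling of a new band, with exponents $z=2$ and $\nu=1/2$. To use such a law one must know both the scaling function and the temperatures at which it holds.

For integrable gases these questions can be put to the TBA equations [3]. Guan and Ho treated the strongly attractive spin-1/2 Fermi gas [4]. He, Jiang, Guan and He obtained the equation of state and the scaling functions for three components, and proposed that the same polylogarithm forms describe every $SU(N)$ gas [5]. Yu and Guan carried out this extension [6], which is the closest work to ours. The low-temperature liquids of the $SU(N)$ gas were studied in [7, 8], and scaling functions at arbitrary coupling have been derived for the Hubbard chain [9].

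The equations of state in [4–6] are expansions in rapidity over coupling, $k/|c|$, taken at fixed $N$ and without error bounds. Gases with many components are available in experiments [10], and for them this expansion covers only a small part of the region in which the clusters are stable. A different description is suggested by Sutherland's derivation of the quantum Toda chain as a limit of the $1/\sinh^2$ gas [11], and by the soliton lattice found in the large-$N$ Bethe ansatz ground state of the Gross–Neveu model [12]. The Yang–Yang equation of the Toda chain and its classical limit are known [13–15]. To our knowledge they have not been connected with the critical behavior of the Fermi gas.

In this paper we make that connection and bound its error. The main result is the equation of state (17) with the estimate (20), whose constant does not depend on $N$, the temperature or the fields. It contains the equations of state of [5, 6] and extends their temperature range by a factor of order $N/\ln N$. It also shows where the polylogarithm forms fail and what takes their place.

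Section II derives the equation of state from the full TBA equations, spin strings included. Section III gives the scaling functions of the symmetric gas. Section IV treats several kinds of clusters, and Section V concludes.

## II. The model, TBA equations and equation of state

The Hamiltonian is
$$\mathcal H=-\sum_i\partial_{x_i}^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c<0,\tag{1}$$
with $\hbar=2m=k_B=1$. We set $|c|=1$ unless $c$ is displayed. The $N\ge2$ components have chemical potentials $\mu_1\ge\dots\ge\mu_N$, which include the Zeeman energies. A cluster of $r$ fermions has the bare chemical potential
$$A_r=\mu_1+\dots+\mu_r+\tfrac1{12}r(r^2-1),\qquad A_0=0 .$$
A change $d\mu$ of the overall chemical potential shifts $A_r$ by $r\,d\mu$.

For a dressed energy $\varepsilon$, write $\ell[\varepsilon]=T\ln(1+e^{-\varepsilon/T})$ and $L[\varepsilon]=\varepsilon+\ell[\varepsilon]$. Let $\varepsilon_r$ ($1\le r\le N$) belong to the clusters and $\xi_{r,m}$ ($1\le r<N$, $m\ge1$) to the spin strings. Put $\ell_r=\ell[\varepsilon_r]$, $\ell_{r,m}=\ell[\xi_{r,m}]$, $L_{r,m}=L[\xi_{r,m}]$ and $\ell_{0,m}=\ell_{N,m}=0$. The TBA equations and the pressure are [16]
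$$\varepsilon_r=rk^2-A_r+\sum_sK_{rs}*\ell_s-\sigma_r,\qquad \sigma_r=\sum_ma_m*\ell_{r,m},\tag{2}$$
$$L_{r,m}=m(\mu_r-\mu_{r+1})+a_m*\ell_r+\sum_{m'}\big[U_{mm'}*\ell_{r,m'}-S_{mm'}*(\ell_{r-1,m'}+\ell_{r+1,m'})\big],\tag{3}$$
$$p=\sum_r\frac r{2\pi}\int\ell_r\,dk .\tag{4}$$
Here $a_m(k)=2m/[\pi(m^2+4k^2)]$ has Fourier transform $q^m$, with $q=e^{-|\omega|/2}$, and $a_0$ is the delta function. The kernels are
$$K_{rs}=\sum_{m\in I_{rs}}a_m,\qquad I_{rs}=\{|r-s|,|r-s|+2,\dots,r+s-2\}\setminus\{0\},$$
$$S_{mm'}=\sum_{i=1}^{\min(m,m')}a_{m+m'+1-2i},\qquad U_{mm'}=\sum_{i=1}^{\min(m,m')}(a_{m+m'-2i}+a_{m+m'+2-2i}).$$

As in [4–6], we take these equations, which rest on the string hypothesis, as the starting point. Our estimates hold for every solution with $\sum_m\sup_k\ell_{r,m}<\infty$. Throughout this section $C$ denotes absolute constants.

### A. The spin strings

The spin strings are usually dropped. Their number grows with $N$, so we need a bound on them.

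The kernel $G(k)=1/(2\cosh\pi k)$ is positive, has integral $1/2$, and has Fourier transform $1/(q+q^{-1})$. Subtracting from (3) the convolution of $G$ with the equations for $m\pm1$ gives
$$\xi_{r,m}=G*(L_{r,m-1}+L_{r,m+1}-\ell_{r-1,m}-\ell_{r+1,m}),\qquad L_{r,0}:=\ell_r\ge0 .\tag{5}$$

Let $z_i=e^{\mu_i/T}$, and let $X_{r,m}$ be the Schur function of $z_1,\dots,z_N$ for the rectangle with $r$ rows and $m$ columns. These functions satisfy [17]
$$X_{r,m}^2=X_{r,m+1}X_{r,m-1}+X_{r+1,m}X_{r-1,m}.$$
Also $\ln X_{r,m}=m\ln(z_1\cdots z_r)+O(\ln m)$ as $m\to\infty$. Hence the constants
$$\xi^0_{r,m}=T\ln\frac{X_{r,m+1}X_{r,m-1}}{X_{r+1,m}X_{r-1,m}}$$
solve (5) with $L_{r,0}=0$, and $L[\xi^0_{r,m}]=m(\mu_r-\mu_{r+1})+o(m)$.

To compare the two solutions, let $\underline\xi_{r,m}=\inf_k\xi_{r,m}$ and define
$$x_{r,m}=\big(L[\xi^0_{r,m}]-L[\underline\xi_{r,m}]\big)_+,\qquad y_{r,m}=\big(\ell[\underline\xi_{r,m}]-\ell[\xi^0_{r,m}]\big)_+ ,$$
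with $x_{r,0}=y_{0,m}=y_{N,m}=0$. Since $L$ increases and $\ell$ decreases, $x+y=(\xi^0-\underline\xi)_+$. Then (5) gives
$$x_{r,m}+y_{r,m}\le\tfrac12(x_{r,m-1}+x_{r,m+1}+y_{r-1,m}+y_{r+1,m}).$$

Multiply by $\sin(\pi r/N)$ and sum over $r$. The $y$ terms on the right are $\cos(\pi/N)$ times those on the left. So $\bar x_m=\sum_r\sin(\pi r/N)\,x_{r,m}$ is convex and nonnegative, with $\bar x_0=0$.

Because $\int S_{mm'}=\min(m,m')$, Eq. (3) and the summability assumption give $\inf_kL_{r,m}\ge m(\mu_r-\mu_{r+1})-o(m)$. Thus $\bar x_m=o(m)$, which forces $\bar x=0$ and $\xi\ge\xi^0$.

Finally, $\ell[\xi^0_{r,m}]=T\ln[X_{r,m}^2/(X_{r,m+1}X_{r,m-1})]$, and the sum over $m$ telescopes. We obtain
$$0\le\sigma_r\le T\ln\chi_r,\qquad \chi_r=\frac1{z_1\cdots z_r}\sum_{i_1<\dots<i_r}z_{i_1}\cdots z_{i_r}.\tag{6}$$

### B. Comparison of pressures

Choose a set $\mathcal S$ of cluster sizes, and for $r\in\mathcal S$ choose trial energies $\varepsilon'_r$ that grow quadratically. Put $\ell'_r=\ell[\varepsilon'_r]$ on $\mathcal S$ and $\ell'_r=0$ otherwise. Let $p'$ be (4) evaluated on $\ell'$, and define the residuals $E_r$ by
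$$\varepsilon'_r=rk^2-A_r+\sum_sK_{rs}*\ell'_s+E_r .\tag{7}$$

We use a finite-difference form of the usual dressing relation. Set $\theta_r=(\ell_r-\ell'_r)/(\varepsilon'_r-\varepsilon_r)$ on $\mathcal S$ and $\theta_r=0$ otherwise. By the mean value theorem, $\theta_r$ is a Fermi factor at an energy between $\varepsilon_r$ and $\varepsilon'_r$. Consider the linear equations
$$\rho^t_r=\frac r{2\pi}-\sum_sK_{rs}*\rho_s,\qquad \rho_r=\theta_r\rho^t_r .\tag{8}$$

In Fourier space $1+K=BB^{\mathsf T}$, where $B_{ri}=q^{r-i}$ for $i\le r$ and $B_{ri}=0$ otherwise. The inverse of $B$ has $1$ on the diagonal and $-q$ just below it, so $1+K\ge1/4$. Hence $1+\theta^{1/2}K\theta^{1/2}\ge1/4$ on $L^2$, and (8) has a solution. Its components $\rho_r$ are integrable, and $\rho^t_r\to r/2\pi$ as $|k|\to\infty$.

This solution is nonnegative. To see it, note that $(1+K)^{-1}$ is tridiagonal, with diagonal $(1+q^2,\dots,1+q^2,1)$ and off-diagonal entries $-q$. Applying it to (8), with $\rho^h=\rho^t-\rho$ and $\rho_0^h=0$, gives
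$$\rho^t_r=G*(a_1*\rho_r+\rho^h_{r-1}+\rho^h_{r+1})\quad(r<N),\qquad \rho^t_N=\frac1{2\pi}+a_1*\rho^h_{N-1}.$$
Let $x_r$ and $y_r$ be the integrals of the negative parts of $\rho_r$ and $\rho^h_r$. They are finite and satisfy
$$x_r+y_r\le\tfrac12(x_r+y_{r-1}+y_{r+1})\quad(r<N),\qquad x_N+y_N\le y_{N-1}.$$
So $y$ is convex and nonnegative, with $y_0=0$ and $y_N\le y_{N-1}$. It therefore vanishes, and then so does $x$. Since $K\ge0$, we conclude that
$$0\le\rho^t_r\le r/2\pi .\tag{9}$$

Now substitute $r/2\pi=\rho^t_r+\sum_sK_{rs}*\rho_s$ in $p-p'$. For $r\in\mathcal S$,
$$\rho^t_r(\ell_r-\ell'_r)=\rho_r(\varepsilon'_r-\varepsilon_r)=\rho_r\Big[E_r+\sigma_r-\sum_sK_{rs}*(\ell_s-\ell'_s)\Big].$$
The terms containing $K$ cancel by symmetry. This leaves the exact identity
$$p-p'=\sum_{r\in\mathcal S}\int\rho_r(E_r+\sigma_r)\,dk+\sum_{s\notin\mathcal S}\int\rho^t_s\,\ell_s\,dk .\tag{10}$$

### C. The Toda function

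Let $\psi$ be the digamma function and $\gamma$ Euler's constant, and define
$$W(k)=\sum_{i\ge1}\frac{k^2}{i(i^2+k^2)}=\operatorname{Re}\psi(1+ik)+\gamma=\int_0^\infty\frac{1-\cos\omega k}{e^\omega-1}\,d\omega .\tag{11}$$
The functions $W'$, $kW'$ and $W''$ are bounded. Given $\Pi,\tau>0$, we seek a function $u$ and a number $g$ such that
$$u=k^2-g-\frac1\pi W*f,\qquad f=\tau\ln(1+e^{-u/\tau}),\qquad \frac1\pi\int f\,dk=\Pi .\tag{12}$$
This is the Yang–Yang equation of the quantum Toda chain [11, 13]. It contains no parameter of the Fermi gas. We need four of its properties.

*Existence.* Consider the even functions $v$ with $v(0)=0$ and Lipschitz constant at most $\Pi\sup|W'|$. They form a convex set that is compact for locally uniform convergence. Given $v$, choose the constant in $u=k^2-v-\text{const}$ so that $\int f=\pi\Pi$, and map $v$ to $[W*f-(W*f)(0)]/\pi$. This map is continuous by dominated convergence and preserves the set. By the Schauder–Tychonoff theorem it has a fixed point, which solves (12).

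*Uniqueness and smoothness.* For two solutions $\int\delta f=0$, and (11) gives
$$\int\delta f\,\delta u\,dk=\frac1\pi\int_0^\infty\frac{|\widehat{\delta f}(\omega)|^2}{e^\omega-1}\,d\omega\ge0 .$$
Since $f$ is strictly decreasing in $u$, the two solutions coincide. The same identity shows that the linearized equations have trivial kernel. On continuous functions of at most linear growth they are Fredholm of index zero, so $g(\Pi,\tau)$ is smooth by the implicit function theorem. We write $g'$ and $g''$ for its derivatives in $\Pi$, and put $w(\Pi,\tau)=\int k^2f/\int f$.

*Moments.* Around the minimum $k_0$ of $u$ we have $u(k)\le u(k_0)+(1+C\Pi)(k-k_0)^2$. Integrating $f\ge\max(-u,0)$ gives $-u(k_0)\le C(\Pi+\Pi^{2/3})$. Hence $f\le C(\tau+\Pi+\Pi^{2/3})$.

Let $F=\int_u^\infty f\,du$. Since $dF/df=f/(1-e^{-f/\tau})\le\tau+f$, we have $F\le\tau f+f^2/2$. Differentiate (12), multiply by $k^{2j-1}f$, and integrate:
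$$2\int k^{2j}f=(2j-1)\int k^{2j-2}F+\frac1{2\pi}\iint(k^{2j-1}-k'^{\,2j-1})\,W'(k-k')f(k)f(k') .$$
Because $kW'$ is bounded, this yields
$$\int k^{2j}f\le C(\tau+\Pi+\Pi^{2/3})^j\int f,\qquad j=1,2 .\tag{13}$$

*The Fermi limit.* Define $\Pi_F(g,\tau)=-\pi^{-1/2}\tau^{3/2}\,\mathrm{Li}_{3/2}(-e^{g/\tau})$. Inserting $0\le W\le\zeta(3)k^2$ in (12) gives
$$\Pi_F(g,\tau)\le\Pi\le\frac{\Pi_F(g+\zeta(3)\Pi w,\tau)}{\sqrt{1-\zeta(3)\Pi}},\tag{14}$$
where the upper bound requires $\zeta(3)\Pi<1$. Thus the Toda function reduces to the polylogarithm when $\Pi,\tau\ll1$.

### D. The equation of state

Let $d$ be the smallest distance between two elements of $\mathcal S\cup\{0\}$. We have
$$\pi a_m(k)=\frac2m-\frac{8k^2}{m(m^2+4k^2)},$$
and the subtracted term, summed over all positive even $m$, equals $W$. For $r,s\in\mathcal S$ we therefore write
$$\pi K_{rs}(k)=\Lambda_{rs}-\delta_{rs}W(k)-D_{rs}k^2+R_{rs}(k),\tag{15}$$
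where
$$\Lambda_{rs}=\sum_{m\in I_{rs}}\frac2m,\qquad D_{rs}=\sum_{m\in I_{rs}}\frac8{m^3}\ \ (r\ne s),\qquad D_{rr}=-\sum_{i\ge r}\frac1{i^3}.$$

We use (15) at two orders. At order $j=2$ it is taken as written. At order $j=1$ we set $D=0$ throughout and keep the quadratic term in $R$. All the terms being expanded have $m\ge d$, with $m$ in steps of two, and for such a sum $\sum8/m^3\le10/d^2$. Hence at both orders
$$|D_{rs}|\le\frac{10}{d^2},\qquad |R_{rs}|\le\frac{10k^2}{d^2},\qquad |R_{rs}|\le\frac{40k^{2j}}{d^{2j}} .\tag{16}$$
The expansion parameter is thus $k/d$ rather than $k$.

Take numbers $\Pi_r>0$ and trial energies $\varepsilon'_r=b_ru(k;\Pi_r,T/b_r)$, for which $\ell'_r=b_rf$. Insert (15) in (7). The quadratic and constant terms match if, for $r\in\mathcal S$,
$$\boxed{\begin{aligned}A_r&=b_r\,g(\Pi_r,T/b_r)+\sum_{s\in\mathcal S}b_s\Pi_s\big[\Lambda_{rs}-D_{rs}\,w(\Pi_s,T/b_s)\big],\\ b_r&=r-\sum_{s\in\mathcal S}D_{rs}b_s\Pi_s,\qquad\quad p'=\tfrac12\sum_{r\in\mathcal S}r\,b_r\Pi_r .\end{aligned}}\tag{17}$$
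This is the equation of state, in parametric form. Its residual is $E_r=-\pi^{-1}\sum_sR_{rs}*\ell'_s$.

To estimate the error, introduce a rapidity scale $Q$ and a small parameter $\eta$:
$$Q^2=\max_{r\in\mathcal S}\Big[\frac{(A_r)_++T+T\ln\chi_r}r+\Pi_r+\Pi_r^{2/3}\Big],\qquad \eta=\frac{Q^2}{d^3}\sum_{r\in\mathcal S}r .\tag{18}$$
Assume $\eta\le1/100$. Then $Q\le d/10$, and the linear equations for $b_r$ are a contraction, giving $|b_r/r-1|\le1/9$. From (13), (16) and $\sum_s b_s\Pi_s\le2p'/d$ we get the two bounds
$$|E_r|\le\frac r9(k^2+CQ^2),\qquad |E_r|\le\frac{Cp'}{d^{2j+1}}(k^2+Q^2)^j .$$

The first bound, together with (2), (6) and $K\ge0$, shows that both $\varepsilon_r$ and $\varepsilon'_r$ exceed $r(k^2/2-CQ^2)$. Since $T\le rQ^2$, Eq. (9) gives
$$\rho_r\le Cr\,e^{-k^2/2Q^2}.$$

We also need a bound that is better for large $Q$. By (8) and (9), $K_{rr}*\rho_r\le r/2\pi$. For $r\ge2$ and $|k|\le r$,
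$$K_{rr}(k)=\frac1\pi\sum_{i<r}\frac i{i^2+k^2}\ge\frac1{8\pi}.$$
So the integral of $\rho_r$ over any interval of length $2r$ is at most $4r$. For $r=1$ this follows directly from (9).

We may use the Gaussian bound everywhere. Alternatively we may use the interval bound for $|k|\le2Q\sqrt{\ln(2+Q)}$ and the Gaussian bound outside. Together these give
$$\int\rho_r(k^2+Q^2)^j\,dk\le Cr\,Q^{2j}\min\{Q,\ln^3(2+Q)\}.\tag{19}$$

The remaining terms of (10) are controlled by (6), by $\int\rho_r\le CrQ$, and by $\ell_s\le T\chi_se^{(A_s-sk^2)/T}$. We arrive at the main result.

**For every $N\ge2$, all fields and all $T>0$, if (17) holds at order $j=1$ or $j=2$ with $\eta\le1/100$, then**
$$\boxed{\begin{aligned}|p-p'|\le{}&C\,\eta\Big(\frac Qd\Big)^{2j-2}\min\{Q,\ln^3(2+Q)\}\;p'\\&+CQT\sum_{r\in\mathcal S}r\ln\chi_r+T^{3/2}\sum_{s\notin\mathcal S}\sqrt s\,\chi_se^{A_s/T}.\end{aligned}}\tag{20}$$

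The parametrization leaves no gaps. At order $j=1$, fix $\Pi_*$. The function $g$ is continuous, and (14) shows that $g\to-\infty$ as $\Pi\to0$. By the Poincaré–Miranda theorem, every set of values $A_r\le rg(\Pi_*,T/r)+r\Lambda_{rr}\Pi_*$ is reached with $0<\Pi_r\le\Pi_*$.

### E. The range of validity

The second line of (20) is exponentially small in the two situations of interest.

*Strong coupling at fixed $N$.* Suppose all $A_s\le a\ll1$, and let $\mathcal S$ contain the sizes with $A_r\ge-a$. For $r\in\mathcal S$ with $r<N$,
$$\mu_r-\mu_{r+1}=\frac r2+2A_r-A_{r-1}-A_{r+1}\ge\frac r2-4a .$$
The second line of (20) is then exponentially small for $T\ll a$. The first line gives relative errors $O(Q^3)$ and $O(Q^5)$ at the two orders.

By (14), the first order reduces to
$$p_r=-\sqrt{\frac r{4\pi}}\,T^{3/2}\,\mathrm{Li}_{3/2}(-e^{A^{(r)}/T}),\qquad A^{(r)}=A_r-\sum_s\frac{2\Lambda_{rs}}s\,p_s .$$
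For $N=3$ the rows of $2\Lambda_{rs}/s$ are $(0,2,\frac23)$, $(4,1,\frac{16}9)$ and $(2,\frac83,1)$, as in [5]. At second order, $W\simeq\zeta(3)k^2$ adds $\zeta(3)$ to $D_{rr}$ and produces the $1/|c|^3$ terms. These agree with the general formula of [6]. Four of the $\mathrm{Li}_{5/2}$ coefficients printed in [5] differ from it.

*Degenerate levels.* Let $N\in\mathcal S$, and let $\mu_i$ be constant on each block between consecutive elements of $\mathcal S\cup\{0\}$. The $A_r$ with $r\in\mathcal S$ are then independent affine coordinates for the fields. Suppose
$$|A_r|\le d^2/100\quad(r\in\mathcal S),\qquad T\ln N\le d^2/100 .\tag{21}$$

The block $(r,t]$ has chemical potential $(A_t-A_r)/(t-r)-(t^2+tr+r^2-1)/12$. Adjacent blocks therefore differ by at least $\Delta=d^2/2-d/25$.

Let $s$ lie in this block, at distance $i_s$ from $\mathcal S\cup\{0\}$. Consider the terms of $\chi_s$ whose index set differs from $\{1,\dots,s\}$ in $i$ places outside the block. Each is at most $e^{-i\Delta/T}$, and there are at most $N^i\cdot N^{i_s+i}$ of them. Hence
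$$\chi_s\le N^{i_s}\big(1-N^2e^{-\Delta/T}\big)^{-1}.$$

For $r<s<t$, the number $A_s$ equals the linear interpolation of $A_r$ and $A_t$ minus $(s-r)(t-s)(r+s+t)/12$. The subtracted amount is at least $i_sd^2/24$. With (21) this gives $A_s+T\ln\chi_s\le-d^2/100$.

The second line of (20) is therefore $O(N^5e^{-d^2/100T})$. It is smaller than every power of $1/N$ when $d^2/(T\ln N)\to\infty$.

## III. The scaling functions without Zeeman splitting

The simplest case is the symmetric gas, with $\mathcal S=\{N\}$ and $d=N$. Its transition out of the vacuum lies at $\mu_c=-(N^2-1)/12$. Put $\tau=T/N$ and $\Lambda=\sum_{i<N}1/i$. The first-order equation of state reads
$$\mu-\mu_c=\Lambda\Pi+g(\Pi,\tau),\qquad p=\frac{N^2\Pi}2\Big[1+O\Big(\frac{Q^2\ln^3(2+Q)}{N^2}\Big)\Big],\tag{22}$$
apart from the exponentially small term just estimated. As $N\to\infty$ it describes three regimes.

**Breakdown of $z=2$ scaling, $T\sim N/\ln^2N$.** Fix $\tilde t=\Lambda^2\tau$ and $\tilde p=\Lambda^3\Pi$, and let $\tilde\mu=\Lambda^2(\mu-\mu_c)$. By (13), the two bounds in (14) differ by relative terms of order $\Lambda^{-3}$. Since $\Pi_F$ is homogeneous of degree $3/2$, the limit is
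$$\tilde p=\Pi_F(\tilde\mu-\tilde p,\tilde t),\qquad p\simeq\frac{N^2\tilde p}{2\Lambda^3}.\tag{23}$$
This is the equation of state of quantum hard rods.

For $\tilde t\to0$ at fixed $\tilde\mu/\tilde t$, it becomes the $z=2$ form
$$p=-\sqrt{N/4\pi}\;T^{3/2}\,\mathrm{Li}_{3/2}\big(-e^{N(\mu-\mu_c)/T}\big).$$
For any fixed $\tilde t>0$ the true pressure is smaller by a finite factor. At $\mu=\mu_c$ and large $\tilde t$, Eq. (23) gives $\tilde p\simeq\frac12\tilde t\ln\tilde t$ instead of a multiple of $\tilde t^{3/2}$. So the $z=2$ form, although correct as $T\to0$ for each $N$, requires $T\ll Nc^2/\ln^2N$.

**Quantum Toda regime, $T\sim N$.** For fixed $\Pi$ and $\tau$ we have $Q^2=O(\ln N)$. After the hard-rod term is removed, the data for all $N$ collapse onto one function:
$$\mu-\mu_c-\frac{2\Lambda p}{N^2}\ \longrightarrow\ g\Big(\frac{2p}{N^2},\frac TN\Big).$$
Since $W*f>0$, the first inequality in (14) is strict. This function is therefore different from the one given by the polylogarithm.

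**Classical regime, $N\ll T\ll N^2/\ln N$.** Here $g$ has a closed form. The limit is known for the Toda chain [14, 15]; we derive it in order to fix the constants.

Let $\tau\to\infty$ with $P=\Pi/2\tau$ fixed. Put $k=\sqrt\tau\,x$ and $f=\pi\sqrt\tau\,\varrho(x)$, so that $\int\varrho=2P$. Then (12) becomes
$$\varrho=\frac{\sqrt\tau}\pi\ln\Big(1+\frac\pi{\sqrt\tau}e^{\lambda-x^2+v}\Big),\qquad v=\tilde W*\varrho,$$
where
$$\tilde W(x)=W(\sqrt\tau x)-\gamma-\tfrac12\ln\tau,\qquad \lambda=\frac g\tau+P(2\gamma+\ln\tau)+\ln\frac{\sqrt\tau}\pi .$$

By (11), $\tilde W\to\ln|x|$ and $\ln|x|-C\le\tilde W\le\ln(1+|x|)+C$. By (13), $\int x^2\varrho$ stays bounded. Hence $v\le C(1+|x|)$ and $\int_{-1}^1v\ge-C$, with constants that may now depend on $P$. In particular $v$ is bounded below on half of $[-1,1]$, so the normalization bounds $\lambda$ from above. Then $\varrho\le e^{\lambda-x^2+v}$ has a uniform Gaussian bound, and the normalization also bounds $\lambda$ from below.

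Along a subsequence $\lambda$ converges, $\varrho$ converges weakly, and $v$ converges pointwise. Every limit obeys
$$\ln\varrho(x)=\lambda-x^2+\int\ln|x-y|\,\varrho(y)\,dy,\qquad\int\varrho=2P .\tag{24}$$

A solution of (24) is smooth and rapidly decreasing. For $\operatorname{Im}z>0$ define
$$\Psi(z)=\exp\Big[-\frac12\int\varrho(y)\ln\big(-i(z-y)\big)\,dy\Big].$$
On the real axis, (24) gives $\operatorname{Im}(\Psi'\bar\Psi)=\frac\pi2\varrho|\Psi|^2=\frac\pi2e^{\lambda-x^2}$. Differentiating shows that $(\Psi''+2z\Psi')/\Psi$ is real there. This ratio is analytic in the upper half-plane and tends to $-2P$ at infinity. By reflection and Liouville's theorem it is constant.

The solution of $\Psi''+2z\Psi'+2P\Psi=0$ that behaves as $(-iz)^{-P}$ is
$$\Psi(z)=\frac1{\Gamma(P)}\int_0^\infty t^{P-1}e^{-t^2/4+itz}\,dt .$$
Evaluating $\operatorname{Im}(\Psi'\bar\Psi)$ at $z=0$ with the duplication formula gives $e^\lambda=2^{P+1}/[\sqrt\pi\,\Gamma(P)]$. All subsequences thus have the same limit $\lambda$.

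In this regime $A_N=O(T\ln N)\ll N^2$ and $Q^2=o(N)$, so (22) applies. Using $\Lambda=\ln N+\gamma+o(1)$ and restoring $c$, we find
$$\boxed{\frac{N(\mu-\mu_c)}T=P\ln\frac{2N^3c^2}T-\ln\Gamma(P)+\frac12\ln\frac{4\pi Nc^2}T+o(1),\qquad P=\frac p{N|c|T}.}\tag{25}$$
This is the Gibbs free energy of a classical chain with masses $N/2$ and nearest-neighbor potential $2N^3c^2e^{-N|c|x}$.

The pressure is convex in $\mu$, so the density lies between the left and right difference quotients of (25). Taking the limit first and then shrinking the step in $P$ gives
$$n=\frac{N^2|c|}{\ln(2N^3c^2/T)-\psi(P)+o(1)} .\tag{26}$$

For large $P$ the temperature drops out and $n\simeq N^2|c|/\ln(2N^4|c|^3/p)$. The square-root growth of the density is replaced by an inverse logarithm.

At $T=N^{1+\alpha}c^2$ with $0<\alpha<1$, the denominator of (26) is asymptotically $(2-\alpha)\ln N$. The self-consistent first-order polylogarithm equations give $2\ln N$ at the same pressure. They therefore miss the density by a finite factor.

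## IV. The general case: several kinds of clusters

### A. The phase boundaries

We now take degenerate levels as in Section II E, with $N/d$ bounded. One example has three levels, each $M$-fold degenerate, so that $\mathcal S=\{M,2M,3M\}$. For $M=1$ these are the unpaired fermions, pairs and trions of [5].

For $r\ne s$,
$$\Lambda_{rs}=\psi\Big(\frac{r+s}2\Big)-\psi\Big(\frac{|r-s|}2\Big)$$
stays bounded as $N\to\infty$. In the example it tends to $\ln3$, $\ln2$ and $\ln5$. The diagonal entries are $\Lambda_{rr}=\ln N+O(1)$.

Keep $T/N$ and all $\Pi_r$ in compact subsets of $(0,\infty)$. Then $A_r=O(N\ln N)$ and $Q^2=O(\ln N)$, and (20) gives
$$A_r=r\,g(\Pi_r,T/r)+\sum_s\Lambda_{rs}\,s\Pi_s,\qquad p=\frac12\sum_rr^2\Pi_r\,\Big[1+O\Big(\frac{\ln^2N}{N^2}\Big)\Big].\tag{27}$$
At second order the relative error is $O(N^{-4}\ln^3N)$.

By (14), as $T\to0$ the cluster $r$ begins to fill where its Toda function changes sign. The phase boundaries of (27) are thus
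$$A_r=\sum_{s\ne r}\Lambda_{rs}\,s\Pi_s .$$
Multicritical points satisfy several of these conditions at once.

### B. The scaling functions of density and compressibility

The density of clusters of size $r$ is $n_r=\partial p/\partial A_r$, and $n=\sum_rrn_r$. Define the symmetric matrix
$$J_{rs}=\Lambda_{rs}+\delta_{rs}\,g'(\Pi_r,T/r)=\delta_{rs}\ln N+O(1).$$

Change a single $\Pi_s$ by $\pm h$. Then $A_r$ changes by $\pm hsJ_{rs}+O(Nh^2)$, and $p$ changes by $\pm hs^2/2+O(\ln^2N)$. Convexity of the pressure requires $\Delta p\ge\sum_rn_r\Delta A_r$ for both signs. Therefore
$$\Big|\sum_rJ_{sr}n_r-\frac s2\Big|=O\Big(\frac{\ln^2N}{hN}\Big)+O\big(h\max_r|n_r|\big).$$

Choose $h=(\ln N)/N$. This first gives $n_r=O(N/\ln N)$ and then
$$n_r=\frac12\sum_s(J^{-1})_{rs}\,s+O(1),\qquad n=\frac12\sum_{r,s}r\,(J^{-1})_{rs}\,s+O(N).\tag{28}$$

Let $\bar n_r$ be the leading term of $n_r$. Along a line on which only $\mu$ varies, (27) gives $d\Pi_s/d\mu=2\bar n_s/s$. Differentiating the leading term of $n$ yields
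$$\kappa=-4\sum_s\frac{\bar n_s^3}s\,g''(\Pi_s,T/s).\tag{29}$$
By (28), this is the true compressibility after averaging over an interval $\Delta\mu\le1$, up to an error $O(N/\Delta\mu)$. The natural size of (29) is $N^2/\ln^3N$, so $\Delta\mu=N^{-1/2}$ is enough. The hard-rod term dominates the density, but the compressibility measures the curvature of the Toda function directly.

To separate the regular and singular parts, split $\mathcal S$ into background sizes $\mathcal B$ and critical sizes $\mathcal C$. Let $\mathbf r$ denote the vector of sizes, and define
$$Z=\mathbf r_{\mathcal C}-\Lambda_{\mathcal{CB}}J_{\mathcal{BB}}^{-1}\mathbf r_{\mathcal B},\qquad \Lambda^{\rm eff}=\Lambda_{\mathcal{CC}}-\Lambda_{\mathcal{CB}}J_{\mathcal{BB}}^{-1}\Lambda_{\mathcal{BC}} .$$
Block inversion of $J$ in (28) gives
$$n=n_0+\frac12Z^{\mathsf T}\big(\operatorname{diag}g'+\Lambda^{\rm eff}\big)^{-1}Z+O(N),\qquad n_0=\frac12\mathbf r_{\mathcal B}^{\mathsf T}J_{\mathcal{BB}}^{-1}\mathbf r_{\mathcal B}.\tag{30}$$
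The background thus dresses the charges and the hard-rod lengths of the critical clusters, and leaves the function $g$ unchanged.

The form proposed in [5] follows if $g$ is replaced by its Fermi limit and $\Lambda^{\rm eff}$ is neglected against $g'$:
$$n-n_0\simeq-T^{1/2}\sum_{r\in\mathcal C}\Big(\frac{Z_r}r\Big)^2\frac{r^{3/2}}{2\sqrt\pi}\,\mathrm{Li}_{1/2}\big(-e^{rg(\Pi_r,T/r)/T}\big).$$
This identifies the amplitudes $\lambda_j$ of [5] as $(Z_r/r)^2$. The second of these approximations needs $T\ll Nc^2/\ln^2N$. Above that scale the full expression (30) must be used, and the singular part at a multicritical point is no longer a sum over independent clusters.

## V. Conclusion

Starting from the full TBA equations, we have obtained the equation of state (17) with the error bound (20) for any number of components. It reproduces the strong-coupling polylogarithm results and, for large clusters, extends them from $T\ll Nc^2$ to $T\ll N^2c^2/\ln N$. Over this range the critical gas passes from free fermions to hard rods, then to a quantum Toda chain, and finally to the classical chain (25). With a background, or at a multicritical point, the same Toda function appears with dressed parameters.

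The gain in range requires well separated cluster sizes. When adjacent sizes coexist, $d=1$ and (20) is a strong-coupling estimate. The compressibility is controlled only after averaging over a short interval of $\mu$. Backgrounds with rapidities of order $N|c|$ lie outside our estimates.
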